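\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}

\newcommand{\sS}{\mathscr{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\sq}{\operatorname{Seq}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{notn}{Notation}

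\title{The algebraic degree and the Catalan identities\\ of one-dimensional walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Excursions with steps in a finite set of integers have an algebraic generating function. If the steps range from $-b$ to $a$, its degree is at most $\binom{a+b}{a}$. It is sometimes smaller, and for basketball walks, whose steps are $\pm1$ and $\pm2$, the series is even tied to the Catalan numbers by a polynomial identity.

We determine the degree for every step set. Once the steps are made relatively prime, it is $2^a$ if the set is symmetric and $\binom{a+b}{a}$ in all other cases. We deduce the list of step sets whose excursions can be counted by radicals, and we extend the degree formula to positive weights, apart from a finite number of types.

We then show that a Catalan-type identity exists exactly when the step set is symmetric, and we prove this identity bijectively for all symmetric sets.
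\end{abstract}

\section{Introduction}\label{secintro}

Fix a finite set $\sS\subset\ZZ$. A \emph{walk} is a finite sequence of integers, its \emph{heights}, that starts at~$0$ and whose consecutive differences, its \emph{steps}, lie in~$\sS$. It is a \emph{bridge} if it ends at~$0$, a \emph{meander} if it is nonnegative, and an \emph{excursion} if it is both. We write $a=\max\sS$ and $b=-\min\sS$. We assume throughout that $a,b\ge1$ and that $\gcd\sS=1$; the second assumption is harmless, as one may divide all the steps by a common factor. We call $\sS$ \emph{symmetric} if $\sS=-\sS$.

Counted with weight $z$ per step, these three families have algebraic generating functions. This can be seen from grammars~\cite{LY90,Duc00}, from a factorization of walks~\cite{Ges80} or from the kernel method~\cite{BMP00,BF02}. Bousquet-M\'elou~\cite{BM08} asked for the degree of the series~$E$ of excursions. It is at most $\binom{a+b}{a}$, and she proved that this bound is attained when $\sS=\{-b,a\}$, and also when all the steps of $\{-b,\ldots,a\}$ carry independent indeterminate weights. For symmetric sets, she lowered the upper bound to~$2^a$. To our knowledge, the general case has remained open.

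The first set for which the degree drops is $\{-2,-1,+1,+2\}$, which defines the \emph{basketball walks} of Ayyer and Zeilberger~\cite{AZ07}. Banderier \emph{et al.}~\cite{BKK16} expressed by radicals the series~$G$ of basketball walks from~$0$ to~$1$ that never come back to~$0$ or below, and they observed that
\begin{equation}\label{eqcat}
1+G+G^2=\Cat(z),
\end{equation}
where $\Cat=1+z\Cat^2$ is the Catalan series. Bettinelli, Fusy, Mailler and Randazzo~\cite{BFMR} explained this identity by a bijection with binary trees. One would like to know for which step sets such things happen: a small degree, a closed form, a hidden Catalan structure. We answer these three questions, starting with the degree.

\begin{thm}\label{thmdeg}
The generating functions of excursions, of meanders and of bridges all generate the same extension $\FF$ of $\CC(z)$. Their common degree is
$$[\FF:\CC(z)]=\begin{cases}2^a&\text{if $\sS$ is symmetric,}\\[2pt] \dbinom{a+b}{a}&\text{otherwise.}\end{cases}$$
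\end{thm}

The degrees over $\QQ(z)$ are the same, since the series have rational coefficients. In particular, for every nonsymmetric set, the polynomial of degree $\binom{a+b}{a}$ computed in~\cite{BF02,BM08} is the minimal polynomial of~$E$. It follows that the linear recurrence attached in \cite[Proposition~3]{BM08} to excursions of bounded height has minimal order. The proof of Theorem~\ref{thmdeg} also settles the question of closed forms.

\begin{thm}\label{thmrad}
The series $E$ can be expressed by radicals over $\CC(z)$ if and only if $a+b\le4$, or $\sS$ is symmetric and $a\le4$.
\end{thm}

Two facts lie behind Theorem~\ref{thmdeg}. The first is analytic: at the dominant singularity, exactly one small root of the kernel is exchanged with a large one. This is part of the singularity analysis of~\cite{BF02}. The second is arithmetic: if some other exchange of two roots were impossible, we could construct a nonzero algebraic integer with all its conjugates in the open unit disk.

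The arithmetic step uses that each step has weight~$1$. Let us now give a weight $p_s>0$ to each step~$s$, weight a walk by the product of the weights of its steps, and set $P(u)=\sum_{s\in\sS}p_su^s$. Let $d$ be the largest degree of a polynomial~$Q$ such that $P=Q\circ R$ for some Laurent polynomial~$R$. Then $d$ divides both $a$ and~$b$, and $d=a$ when the weights are symmetric.

\begin{thm}\label{thmw}
There is an absolute constant $n_0$ such that, for all positive weights with $\gcd(a,b)=d$ or $a+b>n_0d$, the series of excursions, of meanders and of bridges have degree
$$\binom{(a+b)/d}{a/d}^{d}.$$
\end{thm}

This leaves out finitely many pairs $(a/d,b/d)$, and we will see that the formula does fail for certain weights with $a=b=3$. The case $a+b>n_0d$ rests on M\"uller's classification of the monodromy groups of Laurent polynomials~\cite{Mul13}, and thus on the classification of finite simple groups; nothing else in this paper does. The Galois theory of such Laurent polynomials was also used by Larsen~\cite{Lar24}, in order to recover random walks from their return probabilities.

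\bigskip
We come back to unweighted walks and turn to the Catalan identity. Its general form involves the following classes.

\begin{defi}
A \emph{record} of a walk is a height that is strictly lower than all the previous ones. We let $\cX$ be the class of walks whose last step creates their first odd record. We let $\cY$ be the class of walks in which the negative odd steps outnumber the positive odd steps for the first time at the last step.
\end{defi}

The class $\cY$ ignores the sizes of the steps, and its elements are simply Motzkin paths with colored steps, followed by one down step.

\begin{thm}\label{thmbij}
If $\sS$ is symmetric, there is an explicit bijection from $\cX$ to $\cY$ that preserves the number of steps of each absolute value. If $\sS$ contains $e$ even steps and $o$ positive odd steps, the generating function $X$ of $\cX$ thus satisfies
\begin{equation}\label{eqX}
X=z\,(o+eX+oX^2).
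\end{equation}
\end{thm}

For instance, when $\sS=\{\pm1,\ldots,\pm2h\}$, the number of $n$-step walks in $\cX$ is $h^n\frac1{n+1}\binom{2n}{n}$. For $h=1$, we will check that $X=G+G^2$, so that \eqref{eqX} is~\eqref{eqcat}.

The field $\FF$ contains the series of meanders with any prescribed final height. It also contains their quotients by~$E$, such as~$G$. An identity like~\eqref{eqcat} therefore amounts to a quadratic element of~$\FF$, and our last result says that Theorem~\ref{thmbij} accounts for all of them.

\begin{thm}\label{thmquad}
If $\sS$ is symmetric, then $\FF$ contains exactly one quadratic extension of $\CC(z)$, namely $\CC(z,X)$. Otherwise, every element of $\FF\setminus\CC(z)$ has degree greater than $\max(a,b)$, and none is quadratic.
\end{thm}

Section~\ref{secdeg} deals with the roots of the kernel and proves Theorems~\ref{thmdeg} to~\ref{thmw}. Section~\ref{seccat} describes the bijection and proves Theorems~\ref{thmbij} and~\ref{thmquad}.

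\section{Walks and the roots of the kernel}\label{secdeg}

\subsection{Generalities}

In this subsection and the next, the weights are arbitrary positive numbers. The \emph{kernel} $u^b(1-zP(u))$ is irreducible over $\CC(z)$ and has $a+b$ distinct roots, which are Puiseux series in~$z$. The $b$ \emph{small} roots have the $b$ determinations of $(p_{-b}z)^{1/b}$ as leading terms. The $a$ \emph{large} roots have the $a$ determinations of $(p_az)^{-1/a}$ as leading terms.

\begin{notn}
We denote by $U$ the set of small roots and by $V$ the set of large roots. We let $\Gamma$ be the Galois group of the kernel over $\CC(z)$, acting on $U\cup V$, and $H$ be the stabilizer of the set~$U$. The substitution $z^{1/ab}\mapsto e^{2\pi i/ab}z^{1/ab}$ defines an element $\gamma$ of~$H$, whose two cycles are $U$ and~$V$.
\end{notn}

A \emph{ladder of depth $k\ge1$} is a walk that ends at $-k$ and is nonnegative until then. Let $L_k$ be the generating function of these ladders, and let $W(u)$ be that of meanders, with $u$ marking the final height. The kernel method gives \cite[Section~3]{BM08}
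\begin{equation}\label{eqker}
\big(1-zP(u)\big)W(u)=1-\sum_{k=1}^bL_ku^{-k}=u^{-b}\prod_{x\in U}(u-x).
\end{equation}
The series of excursions, meanders and bridges are then~\cite{BF02}
\begin{equation}\label{eqEMB}
E=\frac{(-1)^{b+1}}{p_{-b}\,z}\prod_{x\in U}x,\qquad W(1)=\frac{\prod_{x\in U}(1-x)}{1-zP(1)},\qquad B=z\sum_{x\in U}\frac{x'}{x}.
\end{equation}

\begin{lem}\label{lemfield}
Each of $E$, $W(1)$ and $B$ generates over $\CC(z)$ the fixed field $\FF$ of~$H$. The degree of $\FF$ is the size of the orbit of $U$ under~$\Gamma$.
\end{lem}

\begin{proof}
The three series are fixed by~$H$. An element $\pi\in\Gamma$ replaces $U$ with $\pi U$ in~\eqref{eqEMB}. If $\pi U$ contains $j\ge1$ large roots, then $\pi E$ has valuation $-j/a-j/b$, the series $\pi W(1)$ has valuation $-j/a$, and $\pi B$ has constant term $1-j/a-j/b$. As the three original series start with~$1$, none of them is fixed by~$\pi$.
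\end{proof}

By~\eqref{eqker}, the field $\FF$ contains the series $L_k$ and the coefficients of $W(u)$.

\subsection{Exchanging two roots}

\begin{lem}\label{lemswap}
There exist $\sigma\in\Gamma$, $u_-\in U$ and $u_+\in V$ such that $\sigma$ exchanges $u_-$ and $u_+$ and preserves the set $U\setminus\{u_-\}$.
\end{lem}

\begin{proof}
The function $t\mapsto P(e^t)$ has a positive second derivative and tends to infinity at both ends of the real line. Thus $P$ has a unique minimum $\tau$ on $(0,\infty)$, and $P''(\tau)>0$. Set $\rho=1/P(\tau)$. On the circle $|u|=\tau$, we have $|P(u)|\le P(\tau)$. Moreover, $P(u)=P(\tau)$ forces $(u/\tau)^s=1$ for all $s\in\sS$, hence $u=\tau$.

View the roots as analytic functions of a small positive~$z$. Continue them along a path in $\{0<|z|<\rho\}$ that avoids the branch points and ends at a real point $z_0$ slightly below~$\rho$. No root can meet the circle on the way, so the small roots end up inside it and the large roots outside.

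At $z=\rho$, the only root on the circle is the double root~$\tau$. For $z$ near~$\rho$, there are thus two roots $u_\pm=\tau\pm c\sqrt{\rho-z}+O(\rho-z)$, with $c>0$, and the other roots stay away from the circle. At~$z_0$, the root $u_-$ is inside and $u_+$ is outside. We obtain $\sigma$ by turning once around $\rho$ from~$z_0$ and coming back along the path.
\end{proof}

We say that two $b$-element sets of roots are \emph{adjacent} if they have $b-1$ elements in common. Any family of such sets becomes a graph in this way.

\begin{lem}\label{lemgraph}
Let $\cJ$ be a connected, $\Gamma$-invariant family of $b$-element sets of roots that contains~$U$. If $H$ is transitive on the neighbors of $U$ in~$\cJ$, then $\Gamma$ is transitive on the vertices and on the edges of~$\cJ$. In particular, $[\FF:\CC(z)]=|\cJ|$.
\end{lem}

\begin{proof}
By Lemma~\ref{lemswap}, $\sigma U$ is a neighbor of~$U$. All the neighbors of $U$ therefore lie in the orbit of~$U$. By invariance, this orbit contains the neighbors of each of its members, so it is the whole of~$\cJ$. Finally, any edge can be moved to an edge at~$U$, and then by $H$ to the edge $\{U,\sigma U\}$.
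\end{proof}

\subsection{An integrality argument}

Until Section~\ref{secw}, all the weights are equal to~$1$. The element $\gamma$ alone has $\gcd(a,b)$ orbits on $U\times V$, and we want to merge them.

Set $V^{-1}=\{1/v:v\in V\}$; these are the small roots for the step set~$-\sS$. Let each of $I$ and $J$ be one of the two sets $U$ and $V^{-1}$, possibly the same, and write $k=|I|$, $\ell=|J|$ and $g=\gcd(k,\ell)$. All $x\in I$ and $y\in J$ satisfy
$$x^k=zA_I(x)\qquad\text{and}\qquad y^\ell=zA_J(y),$$
where $A_U(u)=u^bP(u)$ and $A_{V^{-1}}(u)=u^aP(1/u)$. These two polynomials have degree $a+b$, constant term~$1$ and coefficients in $\{0,1\}$.

Let $\zeta(x,y)$ be the constant term of $y^{\ell/g}/x^{k/g}$. It is a $g$-th root of unity and is invariant under~$\gamma$. For a fixed~$x$, each value is taken by $\ell/g$ elements~$y$. Each level set of $\zeta$ in $I\times J$ thus has $k\ell/g$ elements, which is the size of every orbit of~$\gamma$. Consequently, every $H$-invariant subset of $I\times J$ is of the form
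$$O_Z=\{(x,y):\zeta(x,y)\in Z\}$$
for some set $Z$ of $g$-th roots of unity.

\begin{lem}\label{lemint}
Assume that $O_Z$ is $H$-invariant, and let $x\in I$. Then
$$N=\prod_{y\,:\,(x,y)\in O_Z}y$$
is a power series in $x$ whose coefficients are algebraic integers.
\end{lem}

\begin{proof}
The kernel has rational coefficients, so $\Gamma$ is also its Galois group over $\overline\QQ(z)$, and Lemma~\ref{lemfield} holds over~$\overline\QQ$. The product $N$ is fixed by the stabilizer of $x$ in~$H$. It therefore belongs to $K(z,E,x)$ for some number field~$K$. Let $\cO$ be the ring of integers of~$K$. Since $z=x^k/A_I(x)\in x\ZZ[[x]]$ and $E\in\ZZ[[z]]$, we see that $N$ lies in the field of fractions of $\cO[[x]]$.

By~\eqref{eqker}, applied to $\sS$ or to~$-\sS$, the elements of $J$ are the roots of a monic polynomial with coefficients in $\ZZ[[z]]$. Hence $N$ is integral over $\cO[[x]]$. This ring is integrally closed, because $\cO$ is Noetherian and integrally closed \cite[Chapter~V, \S1.4]{Bou}.
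\end{proof}

Note that the monomials $x^{\theta k}$ and $y^{\theta\ell}$ both have valuation $\theta$ in~$z$. If both exponents are integers, then so is~$\theta g$.

\begin{lem}\label{lemmatch}
Assume that $O_Z$ is $H$-invariant and that either $0<|Z|<g/2$, or $|Z|=g/2$ and $1\in Z$. Then, for every rational $\theta>0$, the monomial $x^{\theta k}$ occurs in $A_I(x)$ if and only if $y^{\theta\ell}$ occurs in $A_J(y)$. When they occur, $\zeta^{\theta g}=1$ for all $\zeta\in Z$.
\end{lem}

\begin{proof}
Suppose not, and take the smallest $\theta$ for which the conclusion fails. Exchanging $I$ and $J$ replaces $Z$ with~$Z^{-1}$ and preserves the assumptions, so we may suppose that $x^{\theta k}$ occurs in $A_I(x)$. For $\zeta\in Z$, set $c_\zeta=\zeta^{\theta g}$ if $y^{\theta\ell}$ occurs in $A_J(y)$, and $c_\zeta=0$ otherwise. Below, $o(z^\theta)$ stands for a series of valuation greater than~$\theta$.

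Take $(x,y)\in O_Z$, write $\zeta=\zeta(x,y)$, and set
$$\delta=\frac{y^\ell}{x^k}-1=\frac{A_J(y)-A_I(x)}{A_I(x)}.$$
This series has positive valuation, and $y^{\ell/g}=\zeta x^{k/g}(1+\delta)^{1/g}$. By the choice of~$\theta$, the monomials of $A_J(y)-A_I(x)$ of valuation $\eta$ with $0<\eta<\theta$ come in pairs
$$y^{\eta\ell}-x^{\eta k}=x^{\eta k}\big((1+\delta)^\eta-1\big),$$
and each pair is $\delta$ times a series of positive valuation. The remaining monomials add up to $(c_\zeta-1)x^{\theta k}+o(z^\theta)$. As $A_I(x)$ has constant term~$1$, we obtain
$$\delta=(c_\zeta-1)\,x^{\theta k}+o(z^\theta).$$

Now fix $x$ and multiply the equalities $y^\ell=x^k(1+\delta)$ over all $y$ such that $(x,y)\in O_Z$. Each $\zeta\in Z$ appears $\ell/g$ times. After taking $\ell$-th roots, we find
$$N=\omega\,x^{k|Z|/g}\Big(1+\kappa\,x^{\theta k}+o(z^\theta)\Big),\qquad\text{where }\ \omega^\ell=1\ \text{ and }\ \kappa=\frac1g\sum_{\zeta\in Z}(c_\zeta-1).$$
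By Lemma~\ref{lemint}, $\kappa$ is an algebraic integer.

If $y^{\theta\ell}$ does not occur in $A_J(y)$, then $\kappa=-|Z|/g$ is a rational number in $[-1/2,0)$, which is impossible. If it does occur, then $c_\zeta\ne1$ for some $\zeta\in Z$. Hence $\kappa$ has negative real part and is not zero. By the assumption on~$Z$, the sum defining $\kappa$ has fewer than $g/2$ nonzero terms, and all the conjugates of each term have modulus at most~$2$. All the conjugates of $\kappa$ thus have modulus less than~$1$, which is again impossible.
\end{proof}

\begin{prop}\label{proptrans}
The group $H$ is transitive on the ordered pairs of distinct elements of~$U$, and likewise for~$V$. If $\sS$ is not symmetric, then $H$ is also transitive on $U\times V$.
\end{prop}

\begin{proof}
First take $I=J$, so that $k=\ell=g$ and the diagonal is $O_{\{1\}}$. If its complement contained two orbits of~$H$, one of them would be a set $O_Z$ with $1\notin Z$ and $0<|Z|<g/2$. Let $\zeta\in Z$. We have $\zeta^k=1$ and, by Lemma~\ref{lemmatch}, $\zeta^i=1$ for every exponent $i$ of~$A_I$. These exponents are the numbers $k+s$ if $I=U$, and $k-s$ otherwise, for $s\in\sS$. Since $\gcd\sS=1$, we get $\zeta=1$, a contradiction.

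Next take $I=U$ and $J=V^{-1}$, and assume that $H$ is not transitive on $I\times J$. Then $I\times J$ splits into two nonempty invariant sets. Choose the smaller one or, if they have the same size, the one that contains $O_{\{1\}}$. Lemma~\ref{lemmatch} applies to it. Comparing the highest monomials of $A_I$ and $A_J$ gives $(a+b)/b=(a+b)/a$, so that $a=b$. The lemma now says that $A_I=A_J$, which means that $\sS$ is symmetric.
\end{proof}

\subsection{Proof of Theorems~\ref{thmdeg} and~\ref{thmrad}}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{thmdeg}]
The first statement is contained in Lemma~\ref{lemfield}.

If $\sS$ is not symmetric, let $\cJ$ be the family of all $b$-element sets of roots. It is connected and has $\binom{a+b}{a}$ members. The neighbors of $U$ are indexed by $U\times V$, so Proposition~\ref{proptrans} allows us to apply Lemma~\ref{lemgraph}.

If $\sS$ is symmetric, the roots form $a$ pairs $\{x,1/x\}$ with $x\in U$, and $\Gamma$ permutes these pairs. Let $\cJ$ be the family of sets that contain one root from each pair. This graph is the $a$-dimensional cube, with $2^a$ vertices. The $a$ neighbors of $U$ are permuted cyclically by~$\gamma$, and Lemma~\ref{lemgraph} applies again.
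\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmrad}]
In both cases, $\Gamma$ acts faithfully on the above family~$\cJ$, that is, on the conjugates of~$E$. We thus have to decide when $\Gamma$ is solvable.

Assume that $\sS$ is not symmetric. If $a+b\le4$, there is nothing to prove. Otherwise, it suffices to show that $\Gamma$ is $3$-transitive, since a solvable $3$-transitive group has degree at most~$4$~\cite{Hup57}. Replacing $\sS$ with $-\sS$ does not change~$E$, so we may suppose that $b\le a$. We know that $\Gamma$ is transitive on $b$-element sets. For $b=1$, $2$ and~$3$, the claim follows because $H$ is, respectively, $2$-transitive on~$V$, transitive on $U\times V$ and $2$-transitive on~$U$. For $b\ge4$, we use the theorem of Livingstone and Wagner~\cite{LW65}: a group of degree at least $2b$ that is transitive on $b$-element sets is $(b-1)$-transitive.

Assume now that $\sS$ is symmetric, and write $P(u)=Q(u+1/u)$ with $Q$ of degree~$a$. The action of $\Gamma$ on the pairs $\{x,1/x\}$ has an abelian kernel, and its image is the monodromy group of~$Q$. So $\Gamma$ is solvable when $a\le4$. By Proposition~\ref{proptrans}, the image is $2$-transitive, hence primitive. Ritt~\cite{Rit22} proved that a polynomial of degree at least~$5$ with primitive solvable monodromy is a power or a Chebyshev polynomial, up to affine changes of variables. Its group is then cyclic or dihedral, and is not $2$-transitive. Thus $\Gamma$ is not solvable when $a\ge5$.
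\end{proof}

\begin{rem}
We have not determined $\Gamma$ itself. In particular, we do not know whether it is the full symmetric group for every nonsymmetric step set.
\end{rem}

\subsection{Walks with weights}\label{secw}

A rational function is \emph{indecomposable} if it is not the composition of two rational functions of degree at least~$2$. We use the following consequence of M\"uller's classification~\cite{Mul13}: \emph{there is a constant $n_0$ such that the monodromy group of an indecomposable complex rational function of degree $n>n_0$ with exactly two poles either contains the alternating group, or is contained in the wreath product $\mathfrak S_r\wr\mathfrak S_2$ acting on an $r\times r$ grid, with $n=r^2$.} We take $n_0\ge25$.

\begin{proof}[Proof of Theorem~\ref{thmw}]
Write $P=Q\circ R$ with $Q$ of degree~$d$, and set $n=(a+b)/d$. Grouping the roots according to the value of~$R$ gives $d$ \emph{fibers} of size~$n$, which are permuted by~$\Gamma$. Each fiber contains $b/d$ small roots. The element $\gamma$ permutes the fibers cyclically, and $\gamma^d$ has exactly two cycles on each fiber~$\Delta$, namely $U\cap\Delta$ and $V\cap\Delta$.

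Let $\cJ$ be the family of sets that have $b/d$ elements in each fiber. It is connected and invariant, and its size is the announced degree. By Lemma~\ref{lemgraph}, it suffices to prove that $H$ is transitive on the $ab/d$ pairs made of a small root and a large root from the same fiber. If $\gcd(a,b)=d$, these pairs form a single orbit of~$\gamma$. From now on, assume that $n>n_0$.

We first check that $R$ is indecomposable. Let $R=R_2\circ R_1$ with $R_1$ of degree at least~$2$, and recall that the only poles of $P$ are $0$ and~$\infty$. If $R_1(0)\ne R_1(\infty)$, a M\"obius transformation brings $R_1$ to the form~$u^j$ with $j\ge2$, against $\gcd\sS=1$. Otherwise we may suppose that $R_1(0)=R_1(\infty)=\infty$. Then $R_1$ is a Laurent polynomial and $Q\circ R_2$ is a polynomial, so $R_2$ has degree~$1$ by the maximality of~$d$.

Since $\sigma U\in\cJ$, the roots $u_-$ and $u_+$ lie in the same fiber~$\Delta$, which is preserved by~$\sigma$. The stabilizer of $\Delta$ acts on $\Delta$ as the monodromy group of~$R$, so M\"uller's result leaves two cases.

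\medskip
\noindent\textbf{The grid case.} Suppose that $\Delta$ is an $r\times r$ grid, with $r>5$. If $\gamma^d$ exchanged rows and columns, its square would act on the two coordinates by conjugate permutations. It would then have at least $r$ cycles on~$\Delta$, whereas it has at most four. So $\gamma^d$ acts on each coordinate separately. As it has only two cycles, it acts on one coordinate as an $r$-cycle and on the other with two cycles. Hence $U\cap\Delta$ is a union of parallel lines, and so is its image under~$\sigma$. Two distinct unions of parallel lines of the same size cannot differ by a single exchange, as each of them has at least $r-1$ points outside the other. This contradicts Lemma~\ref{lemswap}, so this case does not occur.

\medskip
\noindent\textbf{The alternating case.} Let $\Gamma_0$ be the subgroup of $\Gamma$ that preserves every fiber. On each fiber, it induces a normal subgroup of the group induced by the stabilizer of that fiber. This subgroup is nontrivial because $\gamma^d\in\Gamma_0$, so it contains the alternating group. The derived subgroup of $\Gamma_0$ is thus a subdirect product of $d$ alternating groups. By Scott's lemma~\cite{Sco80}, it is a direct product of simple groups, exactly one of which acts nontrivially on any given fiber. Let $D$ be the factor that acts nontrivially on~$\Delta$. It is normalized by~$\gamma^d$, and it acts on each fiber either trivially or as the alternating group.

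Let $\Delta'$ be a fiber on which $D$ acts nontrivially. Since $n>6$, there is a unique $D$-equivariant bijection from $\Delta$ to~$\Delta'$. By uniqueness, it commutes with~$\gamma^d$, so it maps $U\cap\Delta$ onto $U\cap\Delta'$ or onto $V\cap\Delta'$. The elements of $D$ that preserve $U\cap\Delta$ therefore belong to~$H$. They are transitive on $(U\cap\Delta)\times(V\cap\Delta)$, and $\gamma$ carries $\Delta$ to all the other fibers. This gives the required transitivity.
\end{proof}

\begin{rem}
Some restriction is needed in Theorem~\ref{thmw}. The Laurent polynomial
$$P(u)=u^{-3}(1+u)^5\big(u+9-4\sqrt5\,\big)$$
has positive coefficients. Up to M\"obius transformations, it is Klein's function $(y^2+10y+5)^3/y$, whose monodromy group is $\mathrm{PSL}_2(5)$ acting on six points. This group is primitive, so $d=1$, and it has two orbits of size $10$ on triples. The degree of $E$ is thus $10$ instead of~$20$.
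\end{rem}

\section{Link with the Catalan numbers}\label{seccat}

\subsection{The bijection}

In this subsection, $\sS$ is symmetric. We write walks as sequences of steps and concatenate them by juxtaposition. The \emph{reverse} of $w=(s_1,\ldots,s_n)$ is $\bar w=(-s_n,\ldots,-s_1)$. All the maps below preserve the multiset of absolute values of the steps, where an isolated element of $\sS$ counts as one step.

Let $\cE$ be the class of excursions and $\cL$ that of ladders. We split $\cL$ into $\cL_\ev$ and $\cL_\od$ according to the parity of the depth. We write $\sS_\ev$ for the set of even steps and $\sS^+_\od$ for the set of positive odd steps. Cutting a walk at its records identifies $\cX$ with $\sq(\cL_\ev)\times\cL_\od$, where $\sq$ denotes finite sequences. We also need the class of triples
$$\cT=\sq(\cL_\ev)\times\cE\times\sq(\cL_\ev).$$

A \emph{block} is either a nonempty excursion, whose \emph{value} is~$0$, or a signed ladder $(\lambda,\pm)$, whose value is the depth of $\lambda$ with the given sign. The next lemma is a symmetric form of the decompositions of Labelle and Yeh~\cite{LY90} and Duchon~\cite{Duc00}.

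\begin{lem}\label{lemsplit}
There is a bijection, called \emph{splitting}, from the class of blocks to $(\cE\times\sS)\sqcup(\cL\times\cL)$. A block of value $s$ is mapped either to a pair $(\eps,s)$, or to a pair of ladders $(\lambda_1,\lambda_2)$ such that the depth of $\lambda_2$ minus the depth of $\lambda_1$ is~$s$.
\end{lem}

\begin{proof}
Consider a block of value $s\ge0$; its walk goes from $0$ to~$-s$. Cut this walk at its last visit to $0$ before the end. This writes it as $\eps w$, where $\eps$ is an excursion and all the intermediate heights of $w$ are positive. If $w$ is a single step, we map the block to $(\eps,s)$.

Otherwise, let $k\ge1$ be the lowest intermediate height of~$w$, and cut $w=w_1w_2$ at its first visit to~$k$. Then $w_2$ is a ladder of depth $k+s$, and $\bar w_1$ is a ladder of depth $k$ that never comes back to~$0$. We map the block to $(\eps\bar w_1,w_2)$. This is invertible, because every ladder of depth $k$ factors uniquely as $\eps\bar w_1$ at its last visit to~$0$.

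For a block $(\lambda,-)$, we split $(\lambda,+)$ and then change the sign of the step or exchange the two ladders.
\end{proof}

\paragraph{The map $\Psi:\cX\to\cT\times\sS^+_\od$.}
If $\lambda$ has odd depth, splitting $(\lambda,+)$ gives either an element of $\cE\times\sS^+_\od$, or two ladders with depths of opposite parities. In the second case the ladders come by increasing depth, so their order carries no information. We thus have a bijection
$$\cL_\od\longrightarrow(\cE\times\sS^+_\od)\sqcup(\cL_\ev\times\cL_\od).$$
Given $(\alpha,\lambda)\in\cX$, we apply it to~$\lambda$, then to the resulting odd ladder, and so on until we reach a pair $(\eps,s)$. We collect the even ladders, in their order of appearance, into a sequence~$\beta$, and we set $\Psi(\alpha,\lambda)=((\alpha,\eps,\beta),s)$. This is a bijection, as each splitting can be undone.

\paragraph{The map $\Phi$.}
We now define a bijection $\Phi$ from the nonempty triples of $\cT$ to $(\cT\times\sS_\ev)\sqcup(\cX\times\cX)$. A \emph{state} is a triple $(\alpha,\mathfrak b,\beta)$, where $\alpha,\beta\in\sq(\cL_\ev)$ and $\mathfrak b$ is a block of even value. With a nonempty triple $(\alpha,\eps,\beta)\in\cT$, we associate the \emph{initial state}
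\begin{itemize}
\item $(\alpha,\eps,\beta)$ if $\eps$ is nonempty;
\item $(\alpha,(\lambda,+),\beta')$ if $\eps$ is empty and $\beta=\beta'\lambda$;
\item $(\alpha',(\lambda,-),\varnothing)$ if $\eps$ and $\beta$ are empty and $\alpha=\alpha'\lambda$.
\end{itemize}
Here $\beta'\lambda$ is the sequence $\beta'$ followed by the ladder~$\lambda$. This association is injective. The states that are not initial are exactly the states $(\alpha,(\lambda,-),\beta)$ with $\beta$ nonempty.

From a state $(\alpha,\mathfrak b,\beta)$, we split $\mathfrak b$ and proceed according to the outcome.
\begin{enumerate}[label=(\textit{\roman*})]
\item If it is a pair $(\eps,s)$, we stop and return $((\alpha,\eps,\beta),s)\in\cT\times\sS_\ev$.
\item If it is a pair $(\lambda_1,\lambda_2)$ of odd ladders, we stop and return $((\alpha,\lambda_1),(\beta,\lambda_2))\in\cX\times\cX$.
\item\label{ruleiii} If it is a pair $(\lambda_1,\lambda_2)$ of even ladders, we continue from the state $(\alpha,(\lambda_1,-),\beta\lambda_2)$.
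\end{enumerate}
By Lemma~\ref{lemsplit}, these three rules form a bijection from the set of all states to the disjoint union of $\cT\times\sS_\ev$, of $\cX\times\cX$ and of the set of non-initial states. Rule~\ref{ruleiii} shortens the block, so the process stops. Run backward, this rule shortens~$\beta$, so every possible output comes from exactly one initial state. Hence $\Phi$ is a bijection.

\begin{rem}
The choice of initial states reflects the identity $\sq(\mathcal R)^2+(\mathcal R\sq(\mathcal R))^2=1+2\mathcal R\sq(\mathcal R)^2$, on which the bijection of~\cite{BFMR} also rests. The iteration of rule~\ref{ruleiii} is an instance of the involution principle of Garsia and Milne~\cite{GM81}.
\end{rem}

\subsection{Proof of Theorems~\ref{thmbij} and~\ref{thmquad}}

\begin{proof}[Proof of Theorem~\ref{thmbij}]
Let $\cM$ be the class of walks that become Motzkin paths when each even step is replaced with~$0$ and each odd step with its sign. A nonempty element of $\cM$ is uniquely of the form $(s)\,m$ or $(s_1)\,m_1\,(-s_2)\,m_2$, with $s\in\sS_\ev$, $s_1,s_2\in\sS^+_\od$ and $m,m_1,m_2\in\cM$. We define $\Theta:\cT\to\cM$ recursively, sending the empty triple to the empty walk and setting
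$$\Theta(t)=\begin{cases}(s)\,\Theta(t')&\text{if }\Phi(t)=(t',s),\\ (s_1)\,\Theta(t_1)\,(-s_2)\,\Theta(t_2)&\text{if }\Phi(t)=(x_1,x_2)\text{ and }\Psi(x_i)=(t_i,s_i).\end{cases}$$
By induction on the number of steps, $\Theta$ is a bijection. An element of $\cY$ is an element of $\cM$ followed by a negative odd step. The desired bijection therefore sends $x\in\cX$ to $\Theta(t)\,(-s)$, where $(t,s)=\Psi(x)$.

If $T$ is the generating function of~$\cT$, the maps $\Psi$ and $\Phi$ give $X=ozT$ and $T=1+ezT+X^2$. Equation~\eqref{eqX} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmquad}]
Let $\cJ$ be the graph used in the proof of Theorem~\ref{thmdeg}, and let $f\in\FF\setminus\CC(z)$. As $H$ fixes~$f$, we may color each vertex $\pi U$ of $\cJ$ with the conjugate~$\pi f$. The number of colors is the degree of~$f$, which is at least~$2$. Since $\cJ$ is connected, some edge has two ends of different colors. By Lemma~\ref{lemgraph}, the same is true of every edge.

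Suppose that $\sS$ is not symmetric, which forces $\max(a,b)\ge2$. The $a+1$ vertices that contain a given set of $b-1$ roots are pairwise adjacent. So are the $b+1$ vertices contained in a given set of $b+1$ roots. Thus $f$ has degree greater than $\max(a,b)$.

Suppose that $\sS$ is symmetric and that $f$ is quadratic. The two color classes then form the unique bipartition of the cube, so the stabilizer of $f$ in $\Gamma$ does not depend on~$f$. Hence $\FF$ contains at most one quadratic extension of $\CC(z)$. On the other hand, the series
$$X=\frac{L_1+L_3+\cdots}{1-L_2-L_4-\cdots}$$
belongs to~$\FF$. The discriminant of~\eqref{eqX} is $(1-(e+2o)z)(1-(e-2o)z)$. It is not a square, because $\gcd\sS=1$ implies $o\ge1$. So $X$ is quadratic.
\end{proof}

\subsection{Back to basketball walks}

Take $\sS=\{-2,-1,+1,+2\}$. Reversing a ladder of depth~$1$ shows that $L_1=G$, and Lemma~\ref{lemsplit} gives $L_2=zE$ and $L_1=zE+L_1L_2$. It follows that $1-L_2=1/(1+G)$, and then that $X=L_1/(1-L_2)=G+G^2$. Here $e=2$ and $o=1$, so \eqref{eqX} reads $X=z(1+X)^2$, which is~\eqref{eqcat}. The bijection acts as follows on the five walks of $\cX$ with three steps:
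$$\begin{array}{c|ccccc}
\cX&(+1,-1,-1)&(+2,-1,-2)&(+2,-2,-1)&(-2,+1,-2)&(-2,-2,-1)\\\hline
\cY&(+1,-1,-1)&(+2,+2,-1)&(-2,+2,-1)&(+2,-2,-1)&(-2,-2,-1)
\end{array}$$

\begin{rem}
As the bijection preserves the absolute values of the steps, Equation~\eqref{eqX} holds for all symmetric weights, with $e$ and $o$ the total weights of $\sS_\ev$ and $\sS^+_\od$. For a symmetric random walk on~$\ZZ$, the law of the time of the first odd record thus depends only on the probability of an odd step. This is a lattice counterpart of the distribution-free results of Sparre Andersen~\cite{SA54}. The equation alone can also be obtained by evaluating the Wiener--Hopf factorization of $1-zP(u)$ at $u=1$ and $u=-1$.
\end{rem}

\end{document}
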